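\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large Critical mass of the tube model\\[3pt] for any number of gluons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the tube model, light-front $SU(N)$ gauge theory
reduced to 1+1 dimensions, has a positive spectrum. For fixed $N$, at
most $n$ gluons and harmonic resolution up to $K$, we prove that the
critical renormalized mass is $\mu_c^2=2\ln\Omega+O(\ln\ln\Omega)$ in
units of the coupling, where $\Omega=\min(n,\sqrt K)$. Above its
threshold, each truncation in particle number has a mass gap uniform in
$K$. Without a truncation, the lowest $M^2$ is of order
$-e^{-\mu^2}K^2$, so no finite mass gives a stable continuum limit. The
threshold is already positive for four gluons.
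\end{abstract}

A light-front calculation of a hadron spectrum usually has two cutoffs,
one on the number of partons and one on the resolution of their momenta.
Its value depends on what happens when they are removed. The tube model
of van de Sande and Burkardt~\cite{tube} is a natural place to study this
question. It is $SU(N)$ Yang-Mills theory without transverse derivatives,
that is, a 1+1 dimensional gauge theory with two adjoint scalars of
renormalized mass $\mu$. The idea goes back to the transverse
lattice~\cite{bpr}, and large $N$ versions were studied in
Refs.~\cite{adjoint,ad}.

In Ref.~\cite{tube} the two, three, and four particle truncations were
solved numerically for $SU(3)$ by discretized light-cone quantization
(DLCQ). The two particle spectrum was found to become tachyonic below
$\mu^2=0$, and extra gluons had little effect on the light states.
Antonuccio and Dalley~\cite{ad} included more gluons at large $N$, and
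observed tachyons when the commutator interaction has the opposite sign
and is strong enough. Later work treats the convergence of
DLCQ~\cite{conv}, the two particle equation of scalar QCD$_2$~\cite{mesh},
and the large $N$ phases on a torus~\cite{torus}. We know of no earlier
determination of the threshold for a general number of gluons. The closest
analogue concerns the cubic scalar interaction, which is
unstable~\cite{baym} but has a stable range of couplings when the number
of pairs is limited~\cite{gst}. There the classical energy is unbounded
below. In the tube model it is positive.

In this paper we treat all particle numbers and every fixed $N\ge2$. We
multiply the commutator interaction by a parameter $\kappa$ and write
$\beta=1+\kappa$, so the tube model itself has $\kappa=1$ and $\beta=2$.
Let $\mu_c^2(n,K)$ be the least $\mu^2$ for which $M^2\ge0$ on all color
singlets with at most $n$ gluons and harmonic resolution at most $K$.
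Either cutoff may be absent, and $\mu_c^2(n)=\mu_c^2(n,\infty)$. Our main
result is that, for $\kappa\ge0$,
\begin{equation}
 \left|\mu_c^2(n,K)-\beta\ln\Omega\right|\le\beta\ln\ln\Omega+C\;,
 \qquad \Omega=\min(n,\sqrt K)\ge3\;. \label{main}
\end{equation}
Throughout, $C$ denotes a positive constant that depends only on $N$ and
$\kappa$ and may change from line to line. The same applies to the
constants implied by $O(\cdot)$. For $\kappa\ge0$ and any $\mu^2\ge0$, we
also show that the lowest eigenvalue of the untruncated model obeys
\begin{equation}
 -C\,e^{-2\mu^2/\beta}K^2\le M^2_{\min}\le-C^{-1}e^{-2\mu^2/\beta}K^2
 \label{full}
\end{equation}
for all large $K$. The threshold has already moved in the largest
truncation of Ref.~\cite{tube}:
\begin{equation}
 \mu_c^2(4)>0\qquad(\kappa=1)\;. \label{four}
\end{equation}

In Sec.~\ref{ham} we write the Hamiltonian as a sum of squares minus a
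logarithm. Sec.~\ref{trial} gives the energy of a family of trial states,
which we apply to four particles in Sec.~\ref{fourp} and to many particles
in Sec.~\ref{many}. The matching operator inequality is proved in
Sec.~\ref{stab}. We take $K\to\infty$ in Sec.~\ref{cont} and comment on
the results in Sec.~\ref{disc}.

\section{The Hamiltonian}
\label{ham}

We use the model exactly as defined in Ref.~\cite{tube}. Boundary
conditions are periodic, zero modes are omitted, physical states are color
singlets, and the units are $g^2N/(4\pi L_\perp^2)=1$. For each integer
momentum $p\ge1$, let $a_p$ be the vector of $D=2(N^2-1)$ annihilation
operators, labeled by color and by linear polarization $r=1,2$. Set
\begin{equation}
 \phi_p=\frac{a_p}{\sqrt p}\;,\quad
 \phi_{-p}=\frac{a_p^\dagger}{\sqrt p}\;,\quad
 \phi(x)=\sum_{u\ne0}\phi_ue^{-iux}\;,\quad
 \hat n_p=a_p^\dagger\cdot a_p\;,
\end{equation}
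where $x=2\pi x^-/L$. We write $\hat n=\sum_p\hat n_p$ and
$H_0=\sum_p\hat n_p/p$. At total momentum $K$ the mass operator is
$M^2=KH$, with
\begin{align}
 H&=\mu^2H_0+\sum_ps(p)\,\hat n_p+\frac1{2N}\int_0^{2\pi}\frac{dx}{2\pi}
     \no{\left(E^cE^c+\kappa B^cB^c\right)}\;, \label{H}\\
 E^c&=\partial^{-1}\!\left(f^{abc}\phi_r^a\,\partial\phi_r^b\right)\;,
 \qquad B^c=f^{abc}\phi_1^a\phi_2^b\;.
\end{align}
The zero mode of $E^c$ is excluded. The renormalized self-induced inertia,
called $f(p)/2$ in Ref.~\cite{tube}, is
\begin{equation}
 s(p)=4\sum_{k<p}\frac1{k^2}+\frac4p+\frac3{2p^2}
 \;\le\;4\sum_{k\ge1}\frac1{k^2}\;. \label{s}
\end{equation}
The inequality follows from $\sum_{k\ge p}k^{-2}\ge1/p+1/(2p^2)$, and its
two sides differ by $O(p^{-2})$.

Let $I$ run over the labels $(E,c)$ and $(B,c)$. The Fourier modes of
$E^c/\sqrt N$ and $B^c/\sqrt N$ are
\begin{equation}
 G_k^I=\frac12\sum_{u+v=k}w_I(u,v)\,\phi_u\cdot t^I\phi_v\;,\qquad
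 w_E=\frac{v-u}{v+u}\;,\quad w_B=1\;. \label{G}
\end{equation}
Here $t^{E,c}=f^c\otimes1/\sqrt N$ and
$t^{B,c}=f^c\otimes\epsilon/\sqrt N$, where $(f^c)_{ab}=f^{abc}$ and
$\epsilon$ is the antisymmetric symbol in polarization. These matrices are
traceless, and $\sum_ct^Tt=1$ for either type. With $\kappa_E=1$ and
$\kappa_B=\kappa$, the quartic term of Eqn.~(\ref{H}) is
$\frac12\sum_{k,I}\kappa_I\no{G_k^{I\dagger}G_k^I}$, and
$G_{-k}=G_k^\dagger$.

Next we remove the normal ordering. For $k\ge1$, the only contraction in
$G_k^\dagger G_k$ comes from the term of $G_k$ that takes a gluon from
momentum $p$ to $p-k$. For the electric and magnetic terms it equals
$\hat n_p$ times
\begin{equation}
 \frac{(2p-k)^2}{k^2p(p-k)}=\frac4{k^2}+\frac1{p(p-k)}
 \qquad\mbox{and}\qquad\frac1{p(p-k)}\;, \label{contr}
\end{equation}
respectively. The contraction in $\sum_c(G_0^{B,c})^2$ is
$\sum_p\hat n_p/p^2$. Writing $h_p=\sum_{q\le p}1/q$, we obtain the
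identity
\begin{align}
 H={}&\sum_{k\ge1,\,I}\kappa_I\,G_k^{I\dagger}G_k^I
   +\frac\kappa2\sum_c\bigl(G_0^{B,c}\bigr)^2\nonumber\\
 &+\sum_p\frac{\hat n_p}p
   \left(\mu^2+4+\frac{3-\kappa}{2p}-\beta h_{p-1}\right)\;. \label{sos}
\end{align}
The term $-\beta h_{p-1}\approx-\beta\ln p$ diverges in the continuum
limit. The problem is to find how much of it the squares must repay.

\section{Hard and soft gluons}
\label{trial}

We begin with gluons that all share one momentum wavefunction. Let
$\xi_p\ge0$ have finite support and $\sum_p\xi_p^2=1$. Define
\[
 a_\xi=\sum_p\xi_pa_p\;,\quad\hat\xi_p=\frac{\xi_p}{\sqrt p}\;,\quad
 \gamma_\xi(x)=\sum_p\hat\xi_pe^{-ipx}\;,\quad
 \|\nabla\xi\|^2=\sum_{p\in\mathbb Z}(\xi_{p+1}-\xi_p)^2\;.
\]
Let $V_E$ be the sum of the inertia and the electric term in $H$, and let
$V_B$ be the magnetic term. In any singlet made from at most $m$ operators
$a_\xi^\dagger$,
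\begin{equation}
 \ev{V_E}\le Cm\|\nabla\xi\|\;,\qquad
 |\ev{V_B}|\le Cm^2\int dx\,|\gamma_\xi|^4\;. \label{one}
\end{equation}
Moreover, $\ev{V_B}=0$ if only one linear polarization is present.

To see this, note that $a_p$ may be replaced by $\xi_pa_\xi$ in the
expectation value of a normal ordered operator. This gives the statements
about $V_B$. Since $t^E$ is antisymmetric, $G_k^E$ becomes
$u_k\,a_\xi^\dagger\cdot t^Ea_\xi$, where
\[
 u_k=\sum_q\frac{2q+k}{k\sqrt{q(q+k)}}\,\xi_q\xi_{q+k}\ge\frac{2o_k}k\;,
 \qquad o_k=\sum_q\xi_q\xi_{q+k}\;.
\]
The operator $a_\xi^\dagger\cdot t^Ea_\xi$ acts as a multiple of the color
charge. On a singlet, its normal ordered absolute square, summed over
color, is therefore $-\hat n$. Eqn.~(\ref{s}) then gives
$\ev{V_E}\le4m\sum_k(1-o_k^2)/k^2$. Finally,
$1-o_k^2\le2(1-o_k)=\sum_{q\in\mathbb Z}(\xi_{q+k}-\xi_q)^2$, so
$1-o_k^2\le\min(1,k^2\|\nabla\xi\|^2)$. Summing over $k$ proves
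Eqn.~(\ref{one}).

Now choose integers $\Lambda\ge1$ and $\rho\ge8$, and let $P=\rho\Lambda$.
We use a normalized hard wavefunction $\eta$ and a soft wavefunction
$\xi$,
\begin{equation}
 \eta_p\propto\max(0,P-|p-5P|)\;,\qquad
 \xi_q=\frac{\tau(q)}{\sqrt{\ell q}}\;.
\end{equation}
Here $\tau(q)=\max(0,\min(1,\,q/\Lambda-1,\,2-2q/P))$ is a trapezoid
supported between $\Lambda$ and $P$, and
$\ell=\sum_q\tau(q)^2/q=\ln\rho+O(1)$. Directly from these definitions,
\begin{gather}
 e_\eta\equiv\sum_p\hat\eta_p^2\in\left[\frac1{6P},\frac1{4P}\right],\quad
 \|\nabla\eta\|\le\frac CP\;,\quad\hat\eta_p\le\frac CP\;,\quad
 |\hat\eta_{p+1}-\hat\eta_p|\le\frac C{P^2}\;,\nonumber\\
 \sum_q\hat\xi_q=\sqrt\ell+O(\ell^{-1/2})\;,\quad
 \sum_q\hat\xi_q^2\le\frac C{\ell\Lambda}\;,\quad
 \|\nabla\xi\|\le\frac C\Lambda\;. \label{sizes}
\end{gather}
The Hausdorff--Young inequality gives
$\int|\gamma_\xi|^4\le C(\sum_q\hat\xi_q^{4/3})^3\le C/(\ell^2\Lambda)$.

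Our trial state is a product of two singlets. The hard factor is
$(a_{\eta,1}^\dagger\cdot a_{\eta,1}^\dagger)^{n_h/2}|0\rangle$, which has
an even number $n_h$ of gluons of polarization~1. The soft factor is any
$O(D)$ invariant state of at most $n_s$ gluons with wavefunction $\xi$.
Eqn.~(\ref{one}) bounds the energy of each factor, so only their
interaction remains to be computed.

Split $G_k$ into hard-hard, soft-soft, and mixed parts. Terms with an odd
number of hard operators have zero expectation value. So does the product
of a hard-hard and a soft-soft part, because each is a color adjoint
evaluated in a singlet. This leaves the square of the mixed part, for
which $3P<|k|<7P$. For $k>0$ it may be replaced by
$W_k\cdot t^Ia_\eta$, where
\[
 W_k=A_k^+a_\xi+A_k^-a_\xi^\dagger\;,\qquad
 A_k^\pm=\sum_qw_I(\pm q,k\mp q)\,\hat\eta_{k\mp q}\,\hat\xi_q\;.
\]
Since $w_I=1+O(q/P)$ here, Eqn.~(\ref{sizes}) gives
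$A_k^\pm=\sqrt\ell\,\hat\eta_k+O(\ell^{-1/2}/P)$. By $O(D)$ invariance and
$\sum_ct^Tt=1$, each of the two types contributes
$\kappa_I(n_h/D)\sum_{k>0}\ev{\no{W_k^\dagger\cdot W_k}}$ to the energy.
With $X=a_\xi+a_\xi^\dagger$,
\begin{equation}
 \no{W_k^\dagger\cdot W_k}
 =(A_k^+-A_k^-)^2\,a_\xi^\dagger\cdot a_\xi+A_k^+A_k^-\,(X^2-D)\;.
\end{equation}
The coefficients sum over $k$ to $O(1/(\ell P))$ and
$\ell e_\eta+O(1/P)$, respectively. Collecting all terms, we find
\begin{align}
 \ev H\le{}&n_he_\eta\left[\mu^2-\beta\ell
   \left(1-\frac{\ev{X^2}}D\right)
   +C\left(1+\ev{X^2}+\frac{n_s}\ell\right)\right]\nonumber\\
 &+\frac C\Lambda\left(\frac{|\mu^2|n_s}\ell+n_s
   +\frac{n_s^2}{\ell^2}\right)\;. \label{energy}
\end{align}
In the vacuum $\ev{X^2}=D$. Reducing the fluctuations of the soft field
thus lowers the energy of every hard gluon, while the cost in the second
line is paid only once.

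\section{Four particles}
\label{fourp}

In this section $\kappa=1$. We prove Eqn.~(\ref{four}) by showing that the
massless helicity 2 state of Ref.~\cite{tube} mixes with a four gluon
state.

First consider two gluons of positive helicity at $\mu^2=0$, with momentum
fractions $y=j/K$ and $1-y$. Let $\theta=\frac12\ln(y/(1-y))$. By
Eqn.~(\ref{G}), the off-diagonal elements of $H$ are
$-4\cosh(\theta-\theta')/(j-j')^2$. By Eqn.~(\ref{s}), $K$ times the sum
of a row of $H$ converges, uniformly on compact subsets of $0<y<1$, to the
finite part of
\[
 -4\int_0^1dy'\,\frac{\cosh(\theta-\theta')}{(y-y')^2}
 =-8\cosh^2\theta\int d\theta'\,
 \frac{\cosh(\theta-\theta')}{\sinh^2(\theta-\theta')}\;.
\]
This vanishes, which is the statement in Ref.~\cite{tube} that the
constant wavefunction is massless. For a Lipschitz wavefunction
$\varphi(\theta)$ of compact support, the quadratic form of $M^2$
therefore converges to
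\begin{equation}
 2\int d\theta\,d\theta'\,
 \frac{\cosh(\theta-\theta')}{\sinh^2(\theta-\theta')}
 \left(\varphi(\theta)-\varphi(\theta')\right)^2
 \le C\int d\theta\left(\frac{d\varphi}{d\theta}\right)^2. \label{two}
\end{equation}
Let $\varphi_T$ equal 1 for $|\theta|\le T$ and fall linearly to zero at
$|\theta|=2T$. We define
\begin{align}
 \psi_2&=\frac1\Lambda\sum_{8P\le p+p'\le14P}
   \varphi_T\!\left(\tfrac12\ln\tfrac p{p'}\right)
   a_{p,+}^\dagger\cdot a_{p',+}^\dagger|0\rangle\;,\\
 \psi_4&=(a_{\eta,1}^\dagger\cdot a_{\eta,1}^\dagger)
         (a_\xi^\dagger\cdot a_\xi^\dagger)|0\rangle\;,
\end{align}
where $+$ denotes helicity. At $\mu^2=0$, Eqns.~(\ref{two}) and
(\ref{energy}) give $\Lambda\ev{\psi_2|H|\psi_2}\le C_\rho/T+o(1)$ as
$\Lambda\to\infty$, and $\Lambda\ev{\psi_4|H|\psi_4}\le C_\rho$. Here
$C_\rho$ may also depend on $\rho$.

In $\ev{\psi_4|H|\psi_2}$, one gluon splits into three and the other is a
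spectator. If $T$ is large enough, depending on $\rho$, then $\varphi_T=1$
in every contribution. There are two cases.

\begin{itemize}
\item The spectator is hard. The two soft gluons are then created with
their indices contracted. They cannot come from the same factor $G$,
because ${\rm tr}\,t^I=0$. When they come from different factors, the
index sum is $\sum_ct^Tt=1$ and each $w_I$ is at least $3/5$. The overlap
of the polarizations $11$ and $++$ is nonzero. All these terms thus have
the same phase, and the modulus of their sum is at least
\[
 \frac1{C\Lambda\sqrt P}\Bigl(\sum\eta_p\Bigr)\Bigl(\sum\hat\eta_p\Bigr)
 \Bigl(\sum\hat\xi_q\Bigr)^2\ge\frac\ell{C\Lambda}\;.
\]
\item The spectator is soft. Any two of the created gluons then include a
hard one, so $|k|\ge4P$ and $|w_I|\le C$. Since
$\sum\xi_q\le2\sqrt{P/\ell}$, these terms are bounded by
\[
 \frac C{\Lambda\sqrt P}\Bigl(\sum\xi_q\Bigr)\Bigl(\sum\hat\xi_q\Bigr)
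 \Bigl(\sum\hat\eta_p\Bigr)^2\le\frac C\Lambda\;.
\]
\end{itemize}
We fix $\rho$ so large that $\Lambda|\ev{\psi_4|H|\psi_2}|\ge1$. For
$\psi=\psi_2+z\psi_4$, with $|z|=1/C_\rho$ and a suitable phase, and for
$\mu^2\ge0$,
\begin{equation}
 \Lambda\ev{\psi|H|\psi}\le\frac{C_\rho}T-\frac1{C_\rho}
 +C_{\rho,T}\,\mu^2+o(1)\;.
\end{equation}
This is negative if we take $T$ large, then $\mu^2>0$ small, and then
$\Lambda$ large. Since $H$ conserves momentum, some component of $\psi$
with definite $K$ has negative energy. This proves Eqn.~(\ref{four}).
Because $K\ge\Lambda$, the resulting $M^2$ stays below a negative constant
along a sequence $K\to\infty$.

\section{Many particles}
\label{many}

With more gluons, the soft fluctuations can be removed almost completely.
In the vacuum, $X$ is a standard Gaussian vector, so $y=X^2/2$ has the
weight $y^\alpha e^{-y}$ with $\alpha=D/2-1$. A polynomial of degree less
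than $j$ in $X^2$, applied to $|0\rangle$, gives an $O(D)$ invariant state
with at most $2(j-1)$ gluons. The minimum of $\ev{X^2}/2$ over these
states is the least of the zeros $y_i$ of the Laguerre polynomial
$L_j^{(\alpha)}$. Its first three coefficients give
\[
 \min_iy_i\le\frac{\sum_iy_i^{-1}}{\sum_iy_i^{-2}}
 =\frac{(\alpha+1)(\alpha+2)}{j+\alpha+1}\;.
\]
We take $j=\lceil\ell\rceil$, so that $n_s\le2\ell$ and
$\ev{X^2}\le C/\ell$. Eqn.~(\ref{energy}) becomes
\begin{equation}
 \ev H\le n_he_\eta\left(\mu^2-\beta\ln\rho+C_1\right)
 +\frac{C_1}\Lambda\left(|\mu^2|+\ln\rho\right)\;, \label{squeezed}
\end{equation}
where $C_1$ depends only on $N$ and $\kappa$.

Let $\kappa\ge0$ and let $\Omega$ be large. Choose
\[
 \rho=\lfloor\Omega/\ln\Omega\rfloor\;,\qquad
 n_h=2\lfloor\Omega/4\rfloor\;,\qquad
 \mu^2=\beta\ln\rho-C_1-C_2\;.
\]
The first term of Eqn.~(\ref{squeezed}) is at most
$-C_2\ln\Omega/(C\Lambda)$ and the second is at most
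$C\ln\Omega/\Lambda$. The energy is thus negative for a large enough
constant $C_2$. The state has at most $n_h+2\ell\le\Omega\le n$ gluons.
For $\Lambda=1$, its momentum is at most $6\rho\Omega\le\Omega^2\le K$.
Hence
\begin{equation}
 \mu_c^2(n,K)\ge\beta\ln\Omega-\beta\ln\ln\Omega-C\;. \label{lower}
\end{equation}
Bounded values of $\Omega$ are covered by enlarging $C$, since any one
singlet of momentum 2 gives a finite lower bound.

If only $n$ is restricted, $\Lambda$ may be arbitrarily large. The
momentum fractions in the trial state stay bounded away from zero as
$\Lambda\to\infty$. The tachyon is therefore not an artifact of the lowest
DLCQ modes.

For $\kappa<0$ the instability is much stronger. This is the sign favored
by the glueball level ordering, and Ref.~\cite{tube} raised the concern
that it might remove the lower bound on the spectrum. Consider
$(a_{\eta,1}^\dagger\cdot a_{\eta,1}^\dagger)^j
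(a_{\eta,2}^\dagger\cdot a_{\eta,2}^\dagger)^j|0\rangle$ with
$j=\lfloor n/4\rfloor$. By Eqn.~(\ref{one}), $\ev{V_E}\le Cj/P$. For each
polarization, $\ev{\no{\phi^a\phi^b}}=4j|\gamma_\eta|^2\delta^{ab}/(N^2-1)$,
so
\[
 \ev{V_B}=\frac{8\kappa j^2}{N^2-1}\int\frac{dx}{2\pi}|\gamma_\eta|^4
 \le-\frac{j^2}{CP}\;.
\]
Here we used $|\gamma_\eta(x)|\ge1/C$ for $|x|\le1/P$. Since
$\ev{H_0}=4je_\eta$, it follows that
\begin{equation}
 \mu_c^2(n)\ge n/C-C\qquad(\kappa<0)\;. \label{negative}
\end{equation}

\section{Stability}
\label{stab}

We now prove the other half of Eqn.~(\ref{main}). For $\kappa\ge0$, every
state $\psi$ with at most $n$ gluons and momentum at most $K$ satisfies
\begin{equation}
 \ev H\ge\left(\mu^2-\beta\ln\Omega-\beta\ln\ln\Omega-C\right)\ev{H_0}\;.
 \label{upper}
\end{equation}
The idea is that a limited number of hard gluons cannot suppress the
fluctuations of very soft modes. Splitting the field at a chosen scale
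and bounding the remainder by number operators are standard devices of
constructive field theory~\cite{cqft}. Here the scale has to depend on the
momentum transfer.

We absorb $\sqrt\kappa$ into $t^B$. Sums over $I$, color, and polarization
are understood in all norms. Divide the transfers $k\ge1$ into blocks
$P\le k<2P$, where $P$ now runs over $1,2,4,\ldots$. As functions of a
real $P>0$, define
\begin{equation}
 m=\max\left(3,\min(n,2K/P)\right)\;,\qquad
 \delta=\frac1{8m\ln m}\;,\qquad Q=\delta P\;,
\end{equation}
and $\lambda=\ln(1/\delta)$. Note that $\delta m\le1$ and
$\delta m\lambda\le C$. A state obeying the cutoffs has at most $m$ gluons
of momentum $P/2$ or more. Within a block, we call a mode $q$ soft if
$q\le Q$. Errors will be measured by
\begin{equation}
 Y=\frac1P\sum_{p\le5P}\ev{\hat n_p}\;,\qquad
 U=\sum_{q\le Q}\frac{\ev{\hat n_q}}{\sqrt{qQ}}\;.
\end{equation}
Since $Q$ at least doubles from one block to the next, the sum of $Y+U$
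over all blocks is at most $C\ev{H_0}$. We will show that in each block
\begin{equation}
 \sum_k\|G_k\psi\|^2\ge\beta\sum_k\sum_{q\le Q}
 \frac{\ev{\hat n_{k+q}}}{q(k+q)}-C(Y+U)\;. \label{block}
\end{equation}

Let us first see that this is enough. If $q\le Q(p/4)$, then
$k=p-q\ge p/2$ lies in a block with $P\ge p/4$, and $q$ is soft in that
block. Summed over blocks, the first term on the right of
Eqn.~(\ref{block}) therefore gives $\ev{\hat n_p}/p$ a coefficient of at
least $\beta\ln\max(1,Q(p/4))$. Eqn.~(\ref{sos}) yields
\[
 \ev H\ge\sum_p\frac{\ev{\hat n_p}}p
 \left[\mu^2-C-\beta\ln\min\left(p,\frac4{\delta(p/4)}\right)\right].
\]
For $p\le K$ we have $m(p/4)\le\min(n,8K/p)$. The argument of the
logarithm is thus at most
$C\min(n\ln n,\sqrt{K\ln K})\le C\Omega\ln\Omega$, and
Eqn.~(\ref{upper}) follows.

It remains to prove Eqn.~(\ref{block}), which is trivial if $Q<1$. No term
of $G_k$ contains two soft modes, since $k>2Q$. Hence
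$G_k=G_k^++G_k^-+R_k$, where
\[
 G_k^\pm=\sum_{q\le Q}w(\mp q,k\pm q)\,\phi_{\mp q}\cdot t\phi_{k\pm q}
\]
creates or destroys a soft gluon and $R_k$ contains no soft mode. In
$G_k^\pm$ we have $|w|\le C$ and $P/2\le k\pm q\le3P$. Put
${\cal R}=\sum_k\|R_k\psi\|^2$. Using
$\|x+y\|^2\ge\frac12\|x\|^2-\|y\|^2$, we get
\begin{align}
 \sum_k\|G_k\psi\|^2\ge{}&\frac{\cal R}2+\sum_k\|G_k^+\psi\|^2
   -\sum_k\|G_k^-\psi\|^2\nonumber\\
 &-2\Bigl|\sum_k\ev{G_k^+\psi|G_k^-\psi}\Bigr|
  -2\Bigl|\sum_k\ev{G_k^+\psi|R_k\psi}\Bigr|\;. \label{split}
\end{align}
We estimate the four sums in turn.

\medskip\noindent{\em The two squares.}
The Schwarz inequality gives
\begin{equation}
 \Bigl(\sum_{q\le Q}\|\phi_q\psi\|\Bigr)^2\le2QU\;. \label{soft}
\end{equation}
Also, $\sum_k\|\phi_{k\pm q}\chi\|^2\le(2m/P)\|\chi\|^2$ for any $\chi$
obeying the cutoffs. It follows that $\sum_k\|G_k^-\psi\|^2$ and the
normal ordered part of $\sum_k\|G_k^+\psi\|^2$ are both bounded in modulus
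by
\[
 \frac{Cm}P\Bigl(\sum_{q\le Q}\|\phi_q\psi\|\Bigr)^2\le C\delta mU\le CU\;.
\]
By Eqn.~(\ref{contr}), the contraction in $\sum_k\|G_k^+\psi\|^2$ is at
least the first term on the right of Eqn.~(\ref{block}).

\medskip\noindent{\em The soft pair term.}
Let $\nu=\sum_{q\le Q}\hat n_q$, so that $\ev\nu\le QU$. In
$\ev{G_k^+\psi|G_k^-\psi}$ we let both soft operators act to the right and
insert $(\nu+1)^{1/2}(\nu+1)^{-1/2}$. The Schwarz inequality in $k$ gives
\[
 \Bigl|\sum_k\ev{G_k^+\psi|G_k^-\psi}\Bigr|
 \le C\sqrt{Y+\delta mU}\,\sqrt{\frac mP}\sum_{q,q'\le Q}
 \|(\nu+1)^{-1/2}\phi_{q'}\phi_q\psi\|\;.
\]
At the cost of a factor 2, we restrict the last sum to $q\le q'$. We then
apply the Schwarz inequality with
\[
 \sum_{q\le q'\le Q}\frac{\sqrt{qQ}}{qq'}\le4Q\;,\qquad
 \sum_{q,q'\le Q}\frac{\|(\nu+1)^{-1/2}a_{q'}a_q\psi\|^2}{\sqrt{qQ}}
 \le U\;.
\]
The sum is at most $4\sqrt{QU}$, so the whole term is at most $C(Y+U)$.

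\medskip\noindent{\em The term linear in the soft field.}
This term has to be absorbed by ${\cal R}$. Fix a soft momentum $q$ and a
component $\alpha$ of $\phi_q$. With $i=(k,I)$, define
\[
 F_i=w_I(-q,k+q)\,(t^I\phi_{k+q})^\alpha\;,\qquad
 \sigma=\sum_iR_i^\dagger F_i\;.
\]
Since $\phi_q$ commutes with $R_i$, the last sum in Eqn.~(\ref{split})
equals $\sum_{q,\alpha}\ev{\sigma\psi|\phi_q^\alpha\psi}$. We claim that,
uniformly in $q$ and $\alpha$,
\begin{equation}
 \|\sigma\psi\|^2\le\frac{Cm}P\left({\cal R}+\lambda Y\right)\;.
 \label{sigma}
\end{equation}
Given this and Eqn.~(\ref{soft}), the last term of Eqn.~(\ref{split}) has
modulus at most
\[
 C\sqrt{\delta m({\cal R}+\lambda Y)U}\le\frac{\cal R}2+C(Y+U)\;,
\]
which establishes Eqn.~(\ref{block}).

To prove Eqn.~(\ref{sigma}), set $\chi_i=F_i\psi$ and write
\begin{equation}
 \|\sigma\psi\|^2=\sum_{i,j}\ev{R_i\chi_j|R_j\chi_i}
 +\sum_{i,j}\ev{\chi_j|[R_j,R_i^\dagger]\chi_i}\;. \label{expand}
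\end{equation}
Let $k$ and $l$ be the momenta in $i$ and $j$. The coefficient of the
oscillators in $R_k$ is $r(u,v)=w(u,v)/\sqrt{|uv|}$, where $u+v=k$ and
$|u|,|v|>Q$. If $|u|\le|v|$, then $|w|\le2|v|/P$ and $|v|\le|u|+2P$.
Therefore
\begin{equation}
 r(u,v)^2\le C\left(\omega(u)+\omega(v)\right)\;,\qquad
 \omega(u)=\frac1{P\min(|u|,P)}\;. \label{r}
\end{equation}
We set $\omega(u)=0$ for $|u|\le Q$. The sum of $\omega$ over any interval
of length $2P$ is then at most $C\lambda/P$.

The first sum in Eqn.~(\ref{expand}) is bounded by
\[
 \sum_{i,j}\|R_iF_j\psi\|^2\le2\sum_{i,j}\|F_jR_i\psi\|^2
 +2\sum_{i,j}\|[R_i,F_j]\psi\|^2\le\frac{Cm}P{\cal R}+\frac CPY\;.
\]
Here we used that $R_i\psi$ obeys the cutoffs, and that $[R_i,F_j]$ is
$O(P^{-3/2})$ times an annihilation operator of momentum $k+l+q\le5P$.

For the second sum in Eqn.~(\ref{expand}), we show that
\begin{equation}
 \Bigl|\sum_{i,j}\ev{\chi_j|[R_j,R_i^\dagger]\chi_i}\Bigr|
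 \le\frac{C\lambda}P\sum_i\ev{\chi_i|(\hat n+1)\chi_i}\;. \label{comm}
\end{equation}
Expand the commutator by Wick's theorem. The double contraction requires
$k=l$ and is at most $C\sum_{0<u<k}r(u,k-u)^2\le C\lambda/P$. A single
contraction of the mode $u$ leaves a normal ordered bilinear in the modes
$v=l-u$ and $v'=k-u$. Its coefficient is bounded by $C|rr'|$, where
$r=r(u,v)$ and $r'=r(u,v')$. There are three cases.

\begin{itemize}
\item If $v,v'>0$, the matrix element is $\ev{a_{v'}\chi_j|a_v\chi_i}$.
By the Schwarz inequality and symmetry, it is enough to bound
$\sum r'^2\|a_v\chi_i\|^2$. At fixed $i$ and $v$, the mode $u$ runs over
an interval of length $P$, so $\sum_ur(u,k-u)^2\le C\lambda/P$. The sum
over $v$ gives at most $\ev{\chi_i|\hat n\chi_i}$.

\item If $v,v'<0$, the matrix element is
$\ev{a_{|v|}\chi_j|a_{|v'|}\chi_i}$, and it is enough to bound
$\sum r^2\|a_{|v'|}\chi_i\|^2$. Fixing $i$ and $v'$ fixes $u>P$, while $v$
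runs over an interval of length $P$. Again $\sum_vr^2\le C\lambda/P$.

\item If $v>0>v'$, the matrix element is
$\ev{\chi_j|a_va_{|v'|}\chi_i}$. Now $P<u<2P$ and $v,|v'|<P$, so
$r^2r'^2\le C\omega(v)\omega(v')$. At fixed $v$ and $v'$, each of $k$ and
$l$ determines the other. Insert $(\hat n+1)^{1/2}(\hat n+1)^{-1/2}$ and
apply the Schwarz inequality with
\[
 \sum_{v,v'}\omega(v)\omega(v')\le\frac{C\lambda^2}{P^2}\;,\qquad
 \sum_{v,v'}\|(\hat n+1)^{-1/2}a_va_{|v'|}\chi_i\|^2
 \le\ev{\chi_i|\hat n\chi_i}\;.
\]
The case $v'>0>v$ is the complex conjugate.
\end{itemize}
This proves Eqn.~(\ref{comm}). Finally, let $\hat n'$ count the gluons
with $P\le p\le3P$, and let $\hat n''$ count those with $p\le5P$. On
states obeying the cutoffs, $\hat n\le\hat n''+m$ and
$\hat n'\le\min(m,\hat n'')$. Hence
\[
 \sum_i\ev{\chi_i|(\hat n+1)\chi_i}\le\frac CP\ev{\hat n\hat n'}\le CmY\;.
\]
Eqn.~(\ref{sigma}) follows, and with it Eqn.~(\ref{upper}). Together with
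Eqn.~(\ref{lower}), this proves Eqn.~(\ref{main}).

\section{The continuum limit}
\label{cont}

For $\kappa\ge0$, we now know that $\mu_c^2(n)$ is finite for every $n$.
Above this threshold, $H\ge(\mu^2-\mu_c^2(n))H_0$ on the truncated
singlets. The Schwarz inequality gives $KH_0\ge\hat n^2\ge4$. Thus, at
every resolution,
\begin{equation}
 M^2\ge4\left(\mu^2-\mu_c^2(n)\right)\;.
\end{equation}

Below the threshold, a tachyon at one resolution produces one at all much
higher resolutions. Let $\psi$ be a singlet with momentum $K_0$ and
$\ev H=E_0$. For every $K\ge8K_0$, there is a singlet of momentum $K$,
with two more gluons, for which
\begin{equation}
 \ev{M^2}\le KE_0+C\left(|\mu^2|+\ln K+K_0\right)\;. \label{spect}
\end{equation}
To construct it, let $K'=K-K_0$ and let $J$ be the set of integers in
$[K'/3,2K'/3]$. Apply
$\sum_{j\in J}a_{j,1}^\dagger\cdot a_{K'-j,1}^\dagger$ to $\psi$. The new
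pair has no magnetic energy of its own. Being a singlet, it has no
annihilation term either. Its electric matrix elements are at most
$-4/(j-j')^2$. By Eqn.~(\ref{s}), its energy is at most
\[
 \frac{C|\mu^2|}K+8\sum_{k\ge1}\frac{\min(1,k/|J|)}{k^2}
 \le\frac CK\left(|\mu^2|+\ln K\right)\;.
\]
As in Sec.~\ref{trial}, the pair interacts with $\psi$ only through the
mixed part of $G_k$, in which now $|w|\le3$. Both factors have definite
momentum, so only bilinears diagonal in momentum contribute. The
interaction is therefore at most $C\ev{H_0}_\psi/K\le CK_0/K$. This proves
Eqn.~(\ref{spect}).

It follows that the lowest $M^2$ of the $n+2$ particle truncation tends to
$-\infty$ whenever $\mu^2<\mu_c^2(n)$. By Eqn.~(\ref{four}), this happens
with six gluons in the tube model at $\mu^2=0$. By Eqn.~(\ref{negative}),
it happens for every $\kappa<0$ and every $\mu^2$ once $n$ is of order
$1+|\mu^2|$.

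Finally, we remove the truncation and prove Eqn.~(\ref{full}). Dropping
the squares in Eqn.~(\ref{sos}) and using $\sum_pp\,\hat n_p=K$, we find
\[
 H\ge-K\sup_{p\ge1}\frac{\beta\ln p-\mu^2+C}{p^2}
 \ge-CKe^{-2\mu^2/\beta}\;.
\]
For the opposite bound, we use Eqn.~(\ref{squeezed}) with $\Lambda=1$. Let
$\rho\ge8$ be the least integer with $\beta\ln\rho\ge\mu^2+C_1+1$, so that
$\rho\le Ce^{\mu^2/\beta}$. Let $n_h$ be the largest even integer below
$K/(100\rho)$. For large $K$, the trial state has momentum at most
$6\rho n_h+2\ell\rho\le K/8$. Some component of definite momentum has
\[
 E_0\le-\frac K{C\rho^2}+C(1+\mu^2)\;.
\]
Applying Eqn.~(\ref{spect}) to this component completes the proof.

\section{Discussion}
\label{disc}

Why should a model with positive classical energy have no ground state?
A heuristic answer comes from the one loop potential of Coleman and
Weinberg~\cite{cw}. In a commuting background of size $\phi$, the
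off-diagonal fields acquire a squared mass proportional to $\phi^2$. In
1+1 dimensions, their renormalized zero point energy replaces $\mu^2$ by
roughly $\mu^2-\beta\ln\phi^2$. We claim no novelty for this observation.
It does not by itself settle the light-front problem, where constant
backgrounds are excluded and the Fock vacuum is an exact eigenstate.
Eqn.~(\ref{lower}) shows that the effect is nevertheless present in
singlets with finitely many gluons, with $\phi^2$ of order $\Omega$.
Eqn.~(\ref{upper}) shows that, to leading order, no other state does
better.

Our results do not contradict the numerical spectra of Ref.~\cite{tube},
which belong to small $n$ and $K$. They limit how those spectra can be
extrapolated. For $\kappa=1$ and large $\mu^2$, the first tachyon needs
about $e^{\mu^2/2}$ gluons and a resolution of about $e^{\mu^2}$, up to
powers of $\mu$. A calculation of moderate size will then see no tachyon,
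although the model has no stable limit. At $\mu^2=0$, the instability
already appears in the four particle truncation as $K\to\infty$.

Several questions remain open. We have not fixed the coefficient of
$\ln\ln\Omega$ within the range allowed by Eqn.~(\ref{main}), and we have
not computed $\mu_c^2(4)$. Our constants depend on $N$, so we make no
statement about taking $N\to\infty$ first, as in
Refs.~\cite{adjoint,ad,torus}. It is plausible that the light glueballs
survive as long-lived states at large $N$ or large $\mu^2$, but we have
not shown this. It would also be useful to know whether an added potential
such as $({\rm tr}\,A_rA_r)^2$, which grows along the commuting
directions, keeps $\mu_c^2(n)$ bounded. Eqns.~(\ref{main}) and
(\ref{negative}) show that no choice of $\kappa$ does so.

\end{document}
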